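# The SIRS epidemic threshold needs no expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedrich, Göbel, Klodt, Krejca and Pappik proved that the SIRS process with infection rate $\lambda\ge(1+\varepsilon)/d$ survives exponentially long on almost regular graphs whose degree $d$ tends to infinity and whose nontrivial normalized eigenvalues tend to zero. We show that expansion can be replaced by connectedness, that $d$ can be a large constant, and that the initial immunity can be arbitrary. This holds for every deimmunization rate $\rho>0$ and inside any host graph. For $\rho>1$ we may take $\varepsilon$ as small as $C\sqrt{\log d/d}$, and the expected survival time is $\exp(\Omega(\varepsilon^2n))$. Both orders are best possible. For irregular graphs with a delocalized Perron vector, we obtain long survival above the inverse spectral radius.

## 1. Introduction

In the SIRS process on a finite simple graph $G$:

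- a susceptible vertex becomes infected at rate $\lambda$ times its number of infected neighbours;
- an infected vertex becomes recovered at rate $1$;
- a recovered vertex becomes susceptible at rate $\rho$.

Let $\mathcal I_t$ be the infected set. For a subgraph $H=(V,E)$ of $G$, not necessarily induced, put
$$T_H=\inf\{t:\mathcal I_t\cap V=\emptyset\}.$$
The survival time is $T=T_G\ge T_H$. Under the usual coupling, $\mathcal I_t$ is contained in the infected set of the contact (SIS) process with the same $\lambda$. The SIRS process itself is not monotone.

### Previous results

Ganesh, Massoulié and Towsley [4] proved $\mathbb ET\le(1+\log n)/(1-\lambda\Lambda)$ on an $n$-vertex graph with spectral radius $\Lambda<1/\lambda$. Their bound is for SIS and hence holds for SIRS.

The main theorem of Friedrich et al. [3] is a converse for strong expanders. Suppose that $H$ has $n$ vertices, all degrees are $(1+o(1))d$ with $d\to\infty$, and all nontrivial eigenvalues of its normalized adjacency matrix are $o(1)$. Suppose that $H$ initially has an infected vertex and no recovered vertex. Then, for fixed $\varepsilon,\rho>0$, the condition $\lambda d\ge1+\varepsilon$ gives $\mathbb ET_H=e^{\Omega(n)}$. This covers $G(n,d/n)$ for $d\gg\log n$. They ask what happens when $\varepsilon=o(1)$.

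Three later papers treat other graphs.

- Lam and Nguyen [8] prove survival for time $e^{\Theta(n)}$ on supercritical configuration models when both $\lambda$ and $\rho$ are sufficiently large. For sufficiently heavy-tailed degrees they allow all $\lambda,\rho>0$. Their proofs use embedded expanders.
- He, Dhara and Mukherjee [7] prove survival for time $\exp(n^{1-o(1)})$ on power-law configuration models, for all $\lambda,\rho>0$.
- Göbel, Klodt and Krejca [5] prove superpolynomial survival on connected families of large stars. Their result needs no expansion but relies on hubs of growing degree.

None of these gives the threshold $1/d$ beyond the setting of [3]. For the contact process, Nam, Nguyen and Sly [10] proved that the threshold on $G(n,d/n)$ is $(1+o_d(1))/d$. The results for the contact process on arbitrary connected graphs [9, 11] require $\lambda$ to exceed the critical value on $\mathbb Z$.

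### New results

**Theorem 1.** Let $\rho>0$, and let $m\ge1$ be a real number with $m\rho>1$. There are $c,C>0$, depending only on $\rho$ and $m$, with the following property. Let $H$ be any connected subgraph of $G$ with $n$ vertices and all degrees in $[d,2d]$, where $d\ge2$. Suppose that
$$0<\varepsilon\le1,\qquad \lambda d\ge1+\varepsilon,\qquad \varepsilon^{m+1}d\ge C\log d .$$
Then, from any configuration with $i\ge1$ infected vertices in $H$, and for all $t\ge0$,
$$\mathbb P(T_H\le t)\le e^{-c\varepsilon^{m+1}i}+t\,e^{-c\varepsilon^{m+1}n},
\qquad \mathbb ET_H\ge e^{c\varepsilon^{m+1}n/2}.$$

For fixed $\varepsilon$ and $\rho$, the last hypothesis only says that $d$ exceeds a constant. Theorem 1 therefore contains the main theorem of [3]. It also covers hypercubes, tori of large fixed dimension, random regular graphs of large fixed degree, and rings of cliques joined by single edges.

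If $\rho>1$, we can take $m=1$. By domination, the bounds with $m=1$ also hold for the contact process. To our knowledge they are new there as well.

Theorem 1 is a case of a weighted statement with explicit constants. Choose $m\ge1$ and $\sigma\in(0,1]$ with $m\rho\ge1+\sigma$. For $\varepsilon\in(0,1]$ put
$$\eta=\frac{\sigma\varepsilon}{20},\qquad \delta=\frac{\sigma\eta^m}{8m},\qquad a=\frac{\eta\delta}{32}. \tag{1}$$
Thus $a$ equals $\varepsilon^{m+1}$ times a constant depending on $m$ and $\sigma$.

**Theorem 2.** Let $H=(V,E)$ be a connected subgraph of $G$ with adjacency matrix $A$. Let $\psi:V\to(0,1]$ satisfy $\max\psi=1$ and $\lambda A\psi\ge(1+\varepsilon)\psi$. Put
$$d_*=\min A\psi,\qquad \Delta=\max A\psi,\qquad \psi_*=\min\psi,\qquad
\mu(S)=\frac1\Delta\sum_{v\in S}\psi_v(A\psi)_v .$$
Assume that
$$a\,d_*\ge20\log(2\Delta/\psi_*). \tag{2}$$
Then, for every initial configuration and all $t,k\ge0$,
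$$\mathbb P\big(|\mathcal I_s\cap V|\le k\text{ for some }s\le t\big)
\le e^{\eta k/8}\Big(e^{-a\mu(\mathcal I_0\cap V)}+t\,e^{-a\mu(V)}\Big).$$

In the next two corollaries, $\varepsilon\in(0,1]$ and $\rho>0$ are fixed, the constants depend only on them, and all vertices are initially infected.

**Corollary 3 (spectral threshold).** Let $G$ be connected, with spectral radius $\Lambda\ge1$ and Perron vector $\psi$ normalized by $\max\psi=1$. If $\Lambda\min\psi\ge C\log(2\Lambda)$ and $\lambda\Lambda\ge1+\varepsilon$, then
$$\mathbb P\big(T\le e^{c\|\psi\|_2^2}\big)\le2e^{-c\|\psi\|_2^2}.$$

Combined with [4], this shows that the survival time changes from logarithmic to exponential at $\lambda=(1+o(1))/\Lambda$ whenever $\Lambda\to\infty$ and $\min\psi$ stays bounded below. Some delocalization is needed: on a star, $\mathbb ET$ is at most polynomial for every $\lambda$ [3].

**Corollary 4 (sparse random graphs).** If $d_0\le d\le n$ and $\lambda d\ge1+\varepsilon$, then on $G(n,d/n)$ we have $T\ge e^{cn}$ with probability $1-o(1)$.

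With the subcritical result of [10], this identifies the SIRS threshold on sparse Erdős–Rényi graphs as $(1+o_d(1))/d$ for every $\rho>0$.

**Proposition 5 (sharpness).** Let $\lambda d=1+\varepsilon$ with $0<\varepsilon\le1$. For every $\rho$ and every initial configuration:

1. On $K_{d+1}$ we have $\log\mathbb ET\le\varepsilon^2d/2+O(\log d)$.
2. If $d$ is large and $\varepsilon^2d\le\log d$, there are connected $d$-regular graphs of arbitrarily large order $n$ with $\mathbb ET=O(d^2\log n)$.

So for $\rho>1$, both the exponent $\varepsilon^2n$ and the condition $\varepsilon^2d\ge C\log d$ in Theorem 1 are optimal up to constants. In particular, the threshold for exponential survival on *all* connected $d$-regular graphs is
$$\lambda d=1+\Theta\big(\sqrt{\log d/d}\,\big).$$
For $\rho\le1$ we do not claim that the power of $\varepsilon$ is optimal.

### Method

We first construct a bounded field $y$ on $V$ whose drift is at least a diffusion term, plus a growth term where $y$ is small, minus a small error. Without expansion, the error summed over a large infected region can exceed the growth at its boundary.

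We therefore average $y$ along a random walk and compose the result with a concave function that flattens quickly. The new field satisfies an inequality of the same form with a much smaller error. After enough repetitions, a single boundary edge outweighs the total error.

The charge on recovered vertices in Section 3 refines the potential $I-\varepsilon R$ of [3]. The final exponential estimate is a standard drift argument in the style of Hajek [6].

Sections 2–6 work under the hypotheses of Theorem 2, with a deterministic initial configuration. We write $x^+=\max(x,0)$.

## 2. A discounted generator

We use the filtration generated by $(\mathcal I_t)$ alone, so losses of immunity are not observed. Call a vertex *healthy* if it is not infected. Let $\nu_v$ be the number of infected $G$-neighbours of $v$. For healthy $v$, let $r_v(t)$ be the conditional probability that $v$ is recovered, given $(\mathcal I_s)_{s\le t}$.

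**Lemma 6.** In this filtration, an infected vertex becomes healthy at rate $1$, and a healthy vertex $v$ becomes infected at rate
$$h_v=\lambda\nu_v(1-r_v).$$
When $v$ recovers, $r_v=1$. While $v$ stays healthy, $r_v$ is continuous and satisfies $\dot r_v=-r_v(\rho-h_v)$.

*Proof.* Fix the path of $\mathcal I$ on $[0,t]$. It determines every $\nu_v(s)$. The likelihood of a compatible SIRS trajectory is a product, with one factor for each vertex and each maximal interval on which that vertex is infected or healthy.

The only unobserved variable in a healthy interval is the time, if any, at which immunity is lost. It appears only in the factor for that interval. These variables are therefore conditionally independent.

For the current healthy interval of $v$, let $p_R$ and $p_S$ be the total weights of ending recovered and susceptible. They satisfy
$$\dot p_R=-\rho p_R,\qquad \dot p_S=\rho p_R-\lambda\nu_vp_S,$$
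and $r_v=p_R/(p_R+p_S)$. Differentiating gives the equation for $r_v$. The infection intensity in the smaller filtration is the conditional expectation of $\lambda\nu_v\mathbf 1\{v\text{ is susceptible}\}$ (see [1]), which is $h_v$. ∎

An *observable* is a function $f$ of the time, the infected set, the values $r_v$, and the set of vertices infected so far. We require it to be continuous and piecewise $C^1$ between jumps of $\mathcal I$, with $f$ and its right time derivative $\dot f$ bounded. A *field* is a vector of observables indexed by $V$. Inequalities between fields, and scalar functions applied to fields, are understood coordinatewise.

For a vertex $w$ of $G$, let $\nabla_wf$ be the jump of $f$ if $w$ changes its infection status now. Let $q_w$ be the rate of that change, namely $1$ or $h_w$. For $\tau\ge0$ define
$$\ell_\tau(x)=\min(e^{-\tau}x,e^{\tau}x),\qquad
\mathcal L_\tau f=\dot f+\sum_wq_w\,\ell_\tau(\nabla_wf).$$
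The operator $\mathcal L_0$ is the usual linear generator, so $f_t-\int_0^t\mathcal L_0f\,ds$ is a martingale. For $\tau>0$, upward jumps are discounted and downward jumps are magnified.

**Lemma 7.**

1. $\mathcal L_\tau f$ is nonincreasing in $\tau$. For constants $c_i\ge0$ we have $\mathcal L_\tau\sum c_if_i\ge\sum c_i\mathcal L_\tau f_i$.
2. Let $\phi$ be $C^1$ with $\phi'>0$, and let $\log\phi'$ be $K$-Lipschitz. If $|\nabla_wf|\le\omega$ for all $w$, and $0\le\tau'\le\tau-K\omega$, then
$$\mathcal L_{\tau'}\phi(f)\ge\phi'(f)\,\mathcal L_\tau f.$$

*Proof.* The function $\ell_\tau$ is concave, positively homogeneous and nonincreasing in $\tau$. This gives part 1.

For part 2, the mean value theorem gives $\nabla_w\phi(f)=\phi'(f)e^s\nabla_wf$ with $|s|\le K\omega$. For either sign of $x$ we have $\ell_{\tau'}(e^sx)\ge\ell_\tau(x)$. The time derivative obeys the ordinary chain rule. ∎

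## 3. An inequality at one vertex

Put $\kappa=1+4\eta$, and define $t_0$ by $e^{-\kappa t_0}=\eta^m/2$. From (1),
$$\eta\le\tfrac1{20},\qquad \delta\le\eta/8,\qquad m\rho\ge\kappa+\sigma/2.$$

Let $g_v(t)=e^{-m\rho t}$ if $v$ was initially recovered and has not yet been infected. Otherwise let $g_v(t)=0$. For healthy $v$ define
$$\beta_v=\frac\eta m\,(r_v^m-g_v).$$
Since $\dot r_v\ge-\rho r_v$, we have $0\le\beta_v\le\eta$. Set
$$X_v=\begin{cases}1,&v\text{ infected},\\-\beta_v,&v\text{ healthy}.\end{cases}$$
Then $X(0)=\mathbf 1_{\mathcal I_0}$, and
$$|\nabla_wX_v|\le2\cdot\mathbf 1\{w=v\}. \tag{3}$$

**Lemma 8.** At all times, $\mathcal L_\eta X_v\ge-\kappa X_v$. For $t\ge t_0$,
$$\mathcal L_\eta X_v\ge-\kappa X_v+\eta X_v^++(\kappa+\eta)z_v,
\qquad\text{where } z_v=\min\Big(\delta,\frac{\lambda\nu_v}{1+\varepsilon}\Big). \tag{4}$$

*Proof.* If $v$ is infected, then
$$\mathcal L_\eta X_v=-e^\eta(1+\eta/m)\ge-e^{2\eta}\ge-1-2.2\eta.$$
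The right side of (4) is at most $-1-3\eta+2\delta\le-1-2.75\eta$, so both claims hold.

If $v$ is healthy, Lemma 6 gives $\dot\beta_v=-m\rho\beta_v+\eta r_v^mh_v$. Hence
$$\mathcal L_\eta X_v=-\dot\beta_v+e^{-\eta}(1+\beta_v)h_v\ge m\rho\beta_v+(1-2\eta)h_v.$$
We have $h_v\ge(1+\varepsilon)(1-r_v)z_v$ and $(1-2\eta)(1+\varepsilon)\ge1+7\eta$. Therefore
$$\mathcal L_\eta X_v\ge-\kappa X_v+\frac\sigma2\beta_v+(1+7\eta)(1-r_v)z_v .$$
This proves the first claim.

If $r_v\le\eta$, the last term is at least $(1+5\eta)z_v$, which gives (4). If $r_v>\eta$ and $t\ge t_0$, then $g_v\le\eta^m/2\le r_v^m/2$. So
$$\frac\sigma2\beta_v\ge\frac{\sigma\eta}{4m}r_v^m\ge2\delta r_v\ge(1+7\eta)r_vz_v,$$
and (4) follows again. ∎

From now on, the process enters only through (3) and Lemma 8. This is why the rest of $G$ plays no role.

## 4. The first scale

Give each edge $vw\in E$ the conductance $c_{vw}=\delta\psi_v\psi_w/(2\Delta)$, and put $c_{vw}=0$ for non-edges. Define
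$$\pi_v=\sum_wc_{vw}=\frac\delta2\,\mu(\{v\}),\qquad P(v,w)=\frac{c_{vw}}{\pi_v},\qquad W=\sum_v\pi_v=\frac\delta2\,\mu(V).$$
The Markov kernel $P$ is reversible with respect to $\pi$, and $P(v,w)=\psi_w/(A\psi)_v$ on edges. Write $\pi(f)=\sum_v\pi_vf_v$ and $\|f\|=\pi(|f|)$.

Let $N=(2\Delta/\psi_*)^2$. Since $\max\psi=1$, we have $\Delta\ge1$ and $N\ge4$. Hypothesis (2) reads
$$\eta\delta d_*\ge320\log N. \tag{5}$$
Consequently $N\ge\Delta\ge d_*\ge400/(\eta\delta)$, and in particular $\delta\ge1/\Delta$. Using also $\pi_v\le1$, we get
$$N\ge400,\qquad \eta\ge\frac1N,\qquad c_{vw},\ \pi_v,\ P(v,w)\ge\frac1N\quad\text{for }vw\in E. \tag{6}$$

For $b\in[\frac14,\frac12]$ and $K\ge4$ define the *cap*
$$\phi_{b,K}(x)=\begin{cases}x,&x\le b,\\ b+\big(1-e^{-K(x-b)}\big)/K,&x>b.\end{cases}$$
It is increasing, concave and $1$-Lipschitz. It satisfies $\phi_{b,K}(x)\le\min(x,1)$ and $\phi_{b,K}'(x)=e^{-K(x-b)^+}$, so Lemma 7(2) applies to it.

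**Definition.** A field $y$ is *$(M,b,\tau)$-good* if, for all $t\ge t_0$, we have $-N\le y\le1$, $\|\nabla_wy\|\le1$ for every $w$, and
$$\mathcal L_\tau y\ \ge\ \kappa(Py-y)+\big(M^{-20}\,\mathbf 1\{y\le b\}-M^{-40}\big)\,(y^++Py^+). \tag{7}$$

**Lemma 9.** Let $Y_v=X_v/(\delta\psi_v)$ and $K=80\log N$. Then $y^{(0)}=\phi_{1/2,K}(PY)$ is $(N,\frac12,\frac\eta2)$-good.

*Proof.* Write $u=PY$, $\bar u=\min(u,1)$, $\phi=\phi_{1/2,K}$ and $y=\phi(u)$. Explicitly,
$$u_v=\frac{(AX)_v}{\delta(A\psi)_v}.$$
We have $|Y|\le\Delta/\psi_*\le N$. By (3), $\|\nabla_wY\|\le1$ and $|\nabla_wu_v|\le2/(\delta d_*)$. Since $P$ contracts $\|\cdot\|$ and $\phi$ is $1$-Lipschitz, the required bounds on $y$ and its jumps follow.

Next, $\nu_v\ge\delta(A\psi)_vu_v^+$. The hypotheses $\lambda A\psi\ge(1+\varepsilon)\psi$ and $\psi\le1$ then give $z_v\ge\delta\psi_v\bar u_v^+$. Divide (4) by $\delta\psi_v$ and apply $P$. Using Lemma 7(1) and $PY^+\ge u^+$, we obtain
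$$\mathcal L_\eta u\ge\kappa(P\bar u-u)+\eta\,(u^++P\bar u^+).$$
By (5), $2K/(\delta d_*)\le\eta/2$. So Lemma 7(2) gives
$$\mathcal L_{\eta/2}\,y\ge\kappa\phi'(u)(P\bar u-u)+\eta\,\phi'(u)(u^++P\bar u^+).$$

The last term is at least $N^{-20}\mathbf 1\{y\le\frac12\}(y^++Py^+)$. Indeed, $y\le\bar u\le u$, and $\phi'(u)=1$ wherever $y\le\frac12$.

For the first term, concavity gives $\phi'(u_v)(\bar u_w-u_v)\ge\phi(\bar u_w)-y_v$. The difference $y_w-\phi(\bar u_w)$ vanishes if $u_w\le1$. Otherwise it is at most $e^{-K/2}/K\le\frac12N^{-40}y_w^+$. Since $\kappa\le2$, the first term is at least $\kappa(Py-y)-N^{-40}Py^+$. This proves (7). ∎

## 5. Passing to the next scale

For $0<\alpha\le\frac12$ let
$$Q=Q_\alpha=\sum_{j\ge0}\alpha(1-\alpha)^jP^j .$$
This Markov kernel is reversible with respect to $\pi$, contracts $\|\cdot\|$, and commutes with $P$. It also satisfies $PQ\le2Q$ entrywise.

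For $U\subseteq V$, let $\partial U$ be the set of vertices of $U$ with an $H$-neighbour outside $U$.

**Lemma 10.**

1. $Q(v,w)/\pi_w\le\max(2/W,\ 4N\sqrt\alpha)$ for all $v,w$.
2. $Q\mathbf 1_{\partial U}\ge\alpha\,(Q\mathbf 1_U)(1-Q\mathbf 1_U)$ for every $U\subseteq V$.

*Proof.* Part 1 is the standard path argument for on-diagonal bounds; compare [2]. Fix $v$ and put $f(w)=Q(v,w)/\pi_w$. Then $\pi(f)=1$, and reversibility gives
$$f=\alpha\mathbf 1_v/\pi_v+(1-\alpha)Pf.$$
Thus the maximum $f^*$ of $f$ is attained at $v$. Multiplying by $f$ and summing against $\pi$ gives
$$(1-\alpha)\mathcal E+\alpha\pi(f^2)=\alpha f^*,\qquad\text{where }\mathcal E=\sum_{xy\in E}c_{xy}(f(x)-f(y))^2.$$
Hence $\mathcal E\le2\alpha f^*$.

Suppose $f^*>2/W$. Then $\{f<f^*/2\}$ is nonempty. Since $H$ is connected, we can take a shortest path from $v$ to this set, say of length $l$. Its first $l$ vertices have $f\ge f^*/2$, so $l\le2N/f^*$ by (6) and $\pi(f)=1$. Cauchy–Schwarz along the path gives
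$$\mathcal E\ge\frac{(f^*/2)^2}{Nl}\ge\frac{(f^*)^3}{8N^2}.$$
Therefore $f^*\le4N\sqrt\alpha$.

For part 2, run the $P$-walk from $v$, stopping before each step with probability $\alpha$. Its endpoint has law $Q(v,\cdot)$, and its expected number of visits to $\partial U$ is $Q\mathbf 1_{\partial U}(v)/\alpha$. If it ends on the other side of the cut $(U,V\setminus U)$ from $v$, it has visited $\partial U$. This event has probability $Q\mathbf 1_U(v)$ or $1-Q\mathbf 1_U(v)$, and each is at least their product. ∎

The next lemma is the main step.

**Lemma 11.** Let $M\ge N$ and $W\ge M^5$. Let $y$ be $(M,b,\tau)$-good, with $\frac14+\frac2M\le b\le\frac12$ and $\tau\ge M^{-2}$. Put $Q=Q_{M^{-12}}$ and $\hat b=b-2/M$. Then
$$\hat y=\phi_{\hat b,M^2}(Qy)$$
is $(M^2,\hat b,\tau-M^{-2})$-good.

*Proof.* Write $x=Qy$ and $\phi=\phi_{\hat b,M^2}$. The bounds $-N\le\hat y\le1$ and $\|\nabla_w\hat y\|\le1$ are inherited from $y$. By Lemma 10(1),
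$$|\nabla_wx_v|\le4M^{-5}\|\nabla_wy\|\le M^{-4}. \tag{8}$$

Put
$$U=\{y\le b\},\qquad F=\mathbf 1_U\,(y^++Py^+),\qquad \Gamma=M^{-20}QF-3M^{-40}Qy^+ .$$
Apply $Q$ to (7). Lemma 7(1) and $QP=PQ\le2Q$ give $\mathcal L_\tau x\ge\kappa(Px-x)+\Gamma$. By (8), Lemma 7(2) and the concavity of $\phi$,
$$\mathcal L_{\tau-M^{-2}}\,\hat y\ge\kappa(P\hat y-\hat y)+\phi'(x)\Gamma .$$
It remains to prove that, at each vertex $v$,
$$\phi'(x)\Gamma\ge\big(M^{-40}\mathbf 1\{\hat y\le\hat b\}-M^{-80}\big)(\hat y^++P\hat y^+). \tag{9}$$

*Case 1: $x_v\le b-1/M$.* Let $p=Q\mathbf 1_U(v)$. Since $x_v\ge b(1-p)-Np$, we have $p\ge1/(2M^2)$. On $\partial U$, (6) gives $F\ge b/N\ge1/(4M)$. By Lemma 10(2),
$$QF(v)\ge\frac1{4M}\,M^{-12}\,p(1-p)\ge\frac{1-p}{8M^{15}}.$$
Since $y^+\le F+\mathbf 1_{V\setminus U}$, it follows that $Qy^+(v)\le9M^{15}QF(v)$. Hence
$$\Gamma_v\ge\Big(\frac{M^{-35}}9-3M^{-40}\Big)Qy^+(v)\ge3M^{-40}Qy^+(v)\ge M^{-40}(\hat y^++P\hat y^+)_v .$$
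The last step uses $\hat y^+\le Qy^+$ and $PQ\le2Q$. Now $\phi'(x_v)>0$ always, and $\phi'(x_v)=1$ if $\hat y_v\le\hat b$. So (9) holds.

*Case 2: $x_v>b-1/M=\hat b+1/M$.* Here $\phi'(x_v)\le e^{-M}$, $\Gamma_v\ge-3M^{-40}$, and $\hat y_v>\hat b\ge\frac14$. For $M\ge400$ we have $e^M\ge12M^{40}$. Therefore
$$\phi'(x_v)\Gamma_v\ge-\tfrac14M^{-80}\ge-M^{-80}\hat y_v^+,$$
which gives (9). ∎

## 6. Proof of Theorem 2

**Construction.** Let $M_j=N^{2^j}$, and let $J\ge0$ be the first index with $W<M_J^5$. Start from Lemma 9 and apply Lemma 11 with $M=M_0,\dots,M_{J-1}$. This gives fields $y^{(j)}$ that are $(M_j,b_j,\tau_j)$-good. The hypotheses of Lemma 11 hold at every step because, by (6),
$$b_j\ge\tfrac12-\tfrac4N\ge0.49,\qquad \tau_j\ge\tfrac\eta2-\tfrac2{N^2}\ge\tfrac\eta4\ge N^{-2}.$$

The number $\pi(y^{(J)})$ is a fixed deterministic function $\Psi(Y)$. It is obtained by alternating the kernels $P,Q_\alpha$ with caps and then summing against $\pi$. The kernels preserve $\pi(\cdot)$. The caps are increasing, lie below the identity, and equal the identity on $(-\infty,\frac14]$. Consequently
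$$\Psi\text{ is nondecreasing},\qquad \Psi(f)\le\pi(f),\qquad \Psi(f)=\pi(f)\ \text{ if }f\le\tfrac14 . \tag{10}$$
Define
$$\theta=\eta/4,\qquad \widetilde Y_t=e^{-\kappa(t_0-t)^+}Y_t,\qquad \Phi_t=\Psi(\widetilde Y_t).$$

**Drift.** We claim that, at all times,
$$|\nabla_w\Phi|\le1,\qquad \mathcal L_\theta\Phi\ge-\mathbf 1\{\Phi>W/4\}. \tag{11}$$
The jump bounds in Lemmas 9 and 11 were derived from (3), without using any drift inequality. They remain valid at all times with $\widetilde Y$ in place of $Y$. This proves the first assertion.

For $t<t_0$, the first part of Lemma 8 gives
$$\mathcal L_\eta\widetilde Y=e^{-\kappa(t_0-t)}(\mathcal L_\eta Y+\kappa Y)\ge0.$$
Applying Lemma 7 to each kernel and cap in turn, with the same losses in $\tau$ as before, gives $\mathcal L_\theta\Phi\ge0$.

For $t\ge t_0$, write $y=y^{(J)}$, $M=M_J$, $U=\{y\le b_J\}$ and $F=\mathbf 1_U(y^++Py^+)$. Sum (7) against $\pi$. The diffusion term vanishes, leaving
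$$\mathcal L_\theta\Phi\ge M^{-20}\pi(F)-2M^{-40}\pi(y^+). \tag{12}$$
Since $\pi(y^+)\le W<M^5$, the subtracted term is at most $2M^{-35}\le1$. This proves (11) when $\Phi>W/4$.

If $\Phi\le W/4$, then $U\ne\emptyset$, and there are two possibilities.

- If $U=V$, then $\pi(F)=2\pi(y^+)$, so the right side of (12) is nonnegative.
- Otherwise $\partial U\ne\emptyset$ by connectedness. A single vertex of $\partial U$ gives $\pi(F)\ge1/(4N^2)$. The right side of (12) is then at least $\frac14M^{-22}-2M^{-35}\ge0$.

This proves (11).

**Stopping.** Let $Z=e^{-\theta\Phi}$. Apply Lemma 7(2) to $\phi(x)=-e^{-\theta x}$, with $K=\tau=\theta$, $\omega=1$ and $\tau'=0$. By (11),
$$\mathcal L_0Z\le-\theta Z\,\mathcal L_\theta\Phi\le e^{-\theta W/4}=e^{-a\mu(V)}.$$

At time zero, $\widetilde Y_0\ge\frac14\mathbf 1_{\mathcal I_0\cap V}$, because $\eta^m/(2\delta)\ge4$. By (10), $\Phi_0\ge\delta\mu(\mathcal I_0\cap V)/8$. Thus $Z_0\le e^{-a\mu(\mathcal I_0\cap V)}$.

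Also by (10),
$$\Phi_t\le\pi(Y_t^+)=\sum_{v\in\mathcal I_t\cap V}\frac{(A\psi)_v}{2\Delta}\le\frac12|\mathcal I_t\cap V| .$$
Let $S$ be the first time at which $|\mathcal I_S\cap V|\le k$. On $\{S\le t\}$ we have $Z_S\ge e^{-\eta k/8}$. Optional stopping gives
$$e^{-\eta k/8}\,\mathbb P(S\le t)\le\mathbb EZ_{S\wedge t}\le e^{-a\mu(\mathcal I_0\cap V)}+t\,e^{-a\mu(V)}.$$
This proves Theorem 2. ∎

## 7. Consequences

**Proof of Theorem 1.** Take $\sigma=\min(1,m\rho-1)$ and $\psi\equiv1$. Then $d_*\ge d$, $\Delta\le2d$ and $\mu(S)\ge|S|/2$. Choose $C$ so that the hypothesis implies $ad\ge20\log(4d)$, and hence (2). Define $c$ by $x:=a/2=c\varepsilon^{m+1}$. Theorem 2 with $k=0$ gives the probability bound.

Since $i\ge1$ and $x\le1$, we have $\mathbb P(T_H>t)\ge x/2-te^{-xn}$. Integrating over $0\le t\le xe^{xn}/2$ gives $\mathbb ET_H\ge x^2e^{xn}/8$. Finally, $xn\ge xd\ge10\log(4d)$ implies $x^2/8\ge d^{-2}\ge e^{-xn/2}$. ∎

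**Proof of Corollary 3.** Apply Theorem 2 with $H=G$ and the Perron vector. Here $d_*=\Lambda\psi_*$, $\Delta=\Lambda$ and $\mu(V)=\|\psi\|_2^2$. Take $C=40/a$. The hypothesis implies $\psi_*\ge1/\Lambda$, so $\log(2\Delta/\psi_*)\le2\log(2\Lambda)$ and (2) holds. Now take $c=a/2$, $k=0$ and $t=e^{c\|\psi\|_2^2}$. ∎

**Proof of Corollary 4.** We use a standard peeling argument. Put $\xi=\varepsilon/10$ and $s=\lceil\xi n/100\rceil$. If $d_0$ is large, then with probability $1-o(1)$ the following hold.

- (a) Every set of $s$ vertices has degree sum in $[(1-\xi)ds,(1+\xi)ds]$.
- (b) Every set of $4s$ vertices spans fewer than $\xi ds$ edges.
- (c) Any two disjoint sets of at least $n/4$ vertices are joined by an edge.

Indeed, the mean in (a) is $ds(1-1/n)$, and the mean in (b) is at most $\xi ds/10$ for large $n$. By Chernoff's bounds, each individual requirement fails with probability at most $2e^{-c(\xi)dn}$. There are at most $3\cdot4^n$ requirements.

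By (a), fewer than $2s$ vertices have degree outside $[(1-\xi)d,(1+\xi)d]$. Delete them. Then repeatedly delete any vertex with more than $\xi d$ deleted neighbours. If the deleted set reached size $4s$, it would span more than $2\xi ds$ edges, contradicting (b).

So at least $0.9n$ vertices remain, and their remaining degrees lie in $[(1-2\xi)d,(1+\xi)d]$. By (c), the remaining graph has a component $H$ with at least $n/4$ vertices. Since $\lambda(1-2\xi)d\ge1+\varepsilon/2$, Theorem 1 applies to $H$ with $i=|V(H)|$ and gives the claim. ∎

## 8. Proof of Proposition 5

By domination, it suffices to treat the contact process. For $1\le k\le d+1$ put
$$\gamma_k=\sum_{j=k}^{d+1}\frac1j\prod_{i=k}^{j-1}\lambda(d+1-i),\qquad f(k)=\gamma_1+\dots+\gamma_k,$$
and let $f(0)=\gamma_{d+2}=0$. Then $f(k)\ge1$ for $k\ge1$, and
$$\lambda k(d+1-k)\gamma_{k+1}-k\gamma_k=-1. \tag{13}$$
We have $\lambda(d+1-i)\le e^{\varepsilon-(i-1)/d}$ and $\sum_{i\ge1}(\varepsilon-(i-1)/d)^+\le1+\varepsilon^2d/2$. Therefore
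$$0<\gamma_k\le D:=(1+\log(d+1))\,e^{1+\varepsilon^2d/2}.$$

On $K_{d+1}$, equation (13) says that $f(|\mathcal I_t|)$ has drift $-1$ until extinction. Hence $\mathbb ET\le(d+1)D$, which proves part 1.

For part 2, take $L\ge3$ copies of $K_{d+1}$. Delete one edge $x_jy_j$ from the $j$th copy, and add the edges $y_jx_{j+1}$ cyclically. The resulting graph is connected and $d$-regular, with $n=L(d+1)$ vertices. Let $k_j$ be the number of infected vertices in copy $j$, and put $B=\sum_jf(k_j)$.

By (13), transitions inside a copy with $k_j\ge1$ contribute at most $-1$ to the drift of $B$. Transmissions along its two outgoing edges contribute at most $2\lambda D\le4D/d$. If $\varepsilon^2d\le\log d$, then $D=O(\sqrt d\log d)$, so $4D/d\le\frac12$ for large $d$. The drift of $B$ is thus at most
$$-\tfrac12\,|\{j:k_j\ge1\}|\le-\frac{B}{2(d+1)D}.$$
Before extinction, $1\le B\le nD$. Hence $\mathbb P(T>t)\le nD\,e^{-t/(2(d+1)D)}$, and
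$$\mathbb ET\le2(d+1)D\,(1+\log(nD))=O(d^2\log n).$$
This proves part 2. ∎
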